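\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Sharp regularity for multi-trace statistics]{Sharp Regularity for Multi-Trace Statistics of Classical Ensembles}
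\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the joint cumulant of $\Tr h_1(X_1^N),\dots,\Tr h_r(X_r^N)$, where the $X_j^N$ are self-adjoint polynomials in independent Gaussian or Haar-distributed matrices of any of the three symmetry classes. We expand it in powers of $1/N$ with error $O(N^{-m})$ for test functions of class $C^s$, $s>\max\{(3m-r+1)/2,\,m+1\}$, and show that this threshold is optimal for all $m\ge r+1$. As applications, the number of derivatives in the multi-trace expansion of Collins and Nagatsu drops from $2m+1$ to the optimal threshold $3(m-1)/2$ for $m\ge3$, and the number needed for the decay of the $r$-th cumulant drops from $4r-1$ to anything above $r-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expected traces of polynomials in large Gaussian or Haar-distributed matrices can be expanded in powers of $1/N$ by the Wick and Weingarten formulas, see \cite{AGZ,CS}. For other test functions, one has to ask how many derivatives each order of the expansion costs.

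Expansions for smooth test functions were obtained by Schultz \cite{Sch} and by Haagerup and Thorbj{\o}rnsen \cite{HT}. Parraud \cite{Par1,Par2} reached all orders for polynomials in GUE and Haar unitary matrices; see \cite{JNP} for a recent extension to convex potentials. The polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV,CGV} covers all six classical ensembles. Collins and Nagatsu \cite{CN} adapted it to the \emph{multi-trace} statistics
\begin{equation}\label{eq:multi}
\E\big[\tr h_1(X_1^N)\cdots\tr h_r(X_r^N)\big].
\end{equation}
Their expansion has error $O(N^{-m})$ for $h_j\in C^{2m+1}$ in the Gaussian case and $h_j\in C^{2m+2}$ in the Haar case. They deduce that the $r$-th cumulant of the unnormalized traces has order $N^{2-r}$ for $h_j\in C^{4r-1}$, respectively $C^{4r}$.

For general polynomials, all these works spend at least two derivatives on each power of $1/N$. The scale $N^{-2/3}$ of a soft edge suggests that $3/2$ is the true cost. This possibility is raised in \cite{Par1} and conjectured in \cite[Section 1.3.2]{CGV}, on the evidence of the case of one GUE matrix \cite{HT}.

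In this paper we determine the cost as a function of both the order and the number of traces. For all six ensembles and arbitrary fixed self-adjoint polynomials, Theorem \ref{thm:main} expands the classical cumulant as
\[
C_r\big(\Tr h_1(X_1^N),\dots,\Tr h_r(X_r^N)\big)=\sum_{k=r-2}^{m-1}\frac{W_k(h_1,\dots,h_r)}{N^k}+O(N^{-m})
\]
whenever the $h_j$ are bounded and of H\"older class $C^s$ with
\begin{equation}\label{eq:threshold}
s>s(r,m):=\max\Big\{\frac{3m-r+1}2,\ m+1\Big\}.
\end{equation}
For $m\ge r+1$ this fails for every $s<s(r,m)$, already for a single Gaussian matrix. If we write $m=2g-2+r$, the threshold in this range is $3g+r-\frac52$. Thus a handle costs three derivatives, whereas an additional trace costs only one.

We obtain three further results:
\begin{enumerate}
\item The statistic \eqref{eq:multi} has an expansion with error $O(N^{-m})$ for $s>\max\{3(m-1)/2,m\}$. This is optimal for $m\ge3$ (Theorem \ref{thm:moments}).
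\item For $r\ge2$, the rescaled cumulant $N^{r-2}C_r$ converges for $s>r-1$, and it can be unbounded for $s<r-\frac52$ (Theorem \ref{thm:cumulants}).
\item For polynomial test functions, the exponent $3/2$ holds uniformly in the order of the expansion (Proposition \ref{prop:low}).
\end{enumerate}
We do not determine the exact threshold for $m\le r$, nor the behavior at $s=s(r,m)$, and our counterexamples are Gaussian. Our constants depend on the polynomials, so we do not recover the uniformity in matrix coefficients of \cite{CGV}.

The proof has three parts. First, we bound the growth of each coefficient near the spectrum. The Schwinger--Dyson equations are solved along a semigroup, and Haagerup's inequality shows that one step costs $\int_0^1\min(\eta^{-1},t^{-2})^2\,dt\asymp\eta^{-3/2}$ at distance $\eta$. Second, the coefficients are algebraic functions, and this makes the bound uniform in the order and confines the singularities to boundedly many points. Third, a one-sided estimate for determinants controls high frequencies near those points.

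Several ideas are borrowed. The recursive solution of the Schwinger--Dyson equations follows \cite{GMS,GN}, and semigroup interpolation is central to \cite{Par1,Par2}. Our systems are a variant of Voiculescu's corepresentations \cite{Voi}. Algebraicity at leading order is known \cite{Lal,SS}, and is used in \cite{GHW} to obtain a finite set of exceptional energies. For one matrix, the singularities of all coefficients are described by the recursion of \cite{Eyn}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and collects the tools. Section \ref{sec:coeff} studies the coefficients. The expansion is proved for polynomial test functions in Section \ref{sec:poly}, and for smooth ones in Section \ref{sec:smooth}, together with its optimality. Section \ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and random matrices}

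We write $[d]=\{1,\dots,d\}$ and $\|h\|_J=\sup_J|h|$. Throughout, $N$ is the size as a complex matrix, so that $N$ is even in the symplectic cases, and $\tr=N^{-1}\Tr$. Let $\vartheta=1,0,-1$ in the real, complex and quaternionic class, respectively.

The matrices $x_1^N,\dots,x_d^N$ are independent and come from one ensemble. In the \emph{Gaussian case} they are GOE, GUE or GSE matrices, with density proportional to $\exp(-\frac{N}{2(1+|\vartheta|)}\Tr x^2)$, and we set $\iota=0$. In the \emph{Haar case} they are Haar orthogonal, unitary or symplectic, and $\iota=1$. Put $\sigma=(-1)^\iota$. The limit $x_1,\dots,x_d$ is a free semicircular or free Haar unitary family, and $(\mathcal A,\tau)$ is the reduced $C^*$-algebra that it generates.

We fix self-adjoint polynomials $P_1,\dots,P_r$ and set $X_j^N=P_j(x^N)$. Constants $C,c>0$ may depend on these and on fixed exponents such as $s$ and $\eps$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$.

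Let $\tilde X_j^N$ be obtained by clipping the eigenvalues of each Gaussian $x_i^N$ to $[-3,3]$; in the Haar case $\tilde X_j^N=X_j^N$. Fix $K\ge1$ which bounds all $\|\tilde X_j^N\|$ and $\|P_j(x)\|$, and put
\[
I_t=[-K-t,K+t],\qquad I=I_0 .
\]
For $h=(h_1,\dots,h_r)$, let $\cC_N(h)$ be the joint cumulant of the variables $\Tr h_j(X_j^N)$, and let $\tilde\cC_N(h)$ be that of the $\Tr h_j(\tilde X_j^N)$.

\begin{lemma}[A priori bounds]\label{lem:apriori}\leavevmode
\begin{enumerate}
\item If $|h_j(t)|\le(2+|t|)^{N^{1-c}}$ on $\R$ for all $j$, then $\cC_N(h)-\tilde\cC_N(h)$ is negligible.
\item For $r\ge2$, $|\tilde\cC_N(h)|\le C\prod_j\Lip(h_j|_I)$.
\item Let $Y^N$ be a fixed self-adjoint matrix of polynomials in independent Gaussian (Hermitian or skew-Hermitian) and Haar matrices. If $g$ is bounded, monotone and Lipschitz, then $\tr g(Y^N)$ deviates from its free limit by more than a given $\eps>0$ with probability $O(e^{-cN^2})$.
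\end{enumerate}
\end{lemma}

\begin{proof}
Clipping has an effect with probability $O(e^{-cN})$, and $\E\|x_i^N\|^p\le C^p$ for $p\le N$. The Cauchy--Schwarz inequality gives (1).

After clipping, $\Tr g(Y^N)$ is $C\sqrt N\Lip(g)$-Lipschitz for the Hilbert--Schmidt norm. By concentration of measure \cite[Section 4.4]{AGZ}, \cite[Chapter 5]{Mec}, it is sub-Gaussian with variance proxy $C\Lip(g)^2$. This includes the orthogonal group: its two components are exchanged by a reflection, which changes $Y^N$ by a matrix of bounded trace norm. We obtain (2), and (3) for the clipped matrices. The same concentration shows that clipping has rank at most $\eps'N$ outside an event of probability $O(e^{-cN^2})$, for any $\eps'>0$. Interlacing then gives (3).
\end{proof}

\subsection{Algebraic preliminaries}

In the Gaussian case the \emph{letters} are $a\in[d]$, we set $\bar a=a$, and all words are called reduced. In the Haar case the letters are $i$ and $\bar i$ for $i\in[d]$, with $x_{\bar i}=x_i^{-1}$, and a word is reduced if it has no factor $a\bar a$. The word $\bar w$ is $w$ reversed, with every letter barred.

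Define $e_\emptyset=1$ and $x_ae_w=e_{aw}+1_{\{w=\bar av\}}e_v$ for reduced $w$, with $e_w=0$ for non-reduced $w$. These are the free Wick polynomials, respectively the elements of the free group. They give orthonormal expansions $f=\sum\hat f(w)e_w$ in $L^2(\tau)$, and
\begin{equation}\label{eq:product}
e_ue_v=\sum_{u=u'c,\ v=\bar cv'}e_{u'v'}\qquad(u,v\text{ reduced}).
\end{equation}
The rule $e_w^\sharp=e_{\bar w}$ defines a linear isometric anti-automorphism of $\mathcal A$. If $\vartheta\neq0$, it corresponds to the transpose or the symplectic dual of a matrix.

Set $f_\zeta=\sum_w\zeta^{|w|+1-\iota}\hat f(w)e_w$. For $\zeta\in[0,1]$ the map $f\mapsto f_\zeta$ is a complete contraction of $\mathcal A$, and $f_\zeta$ is norm continuous in $\zeta$. If $f$ is supported on words of length $l$, then $\|f\|\le(l+1)\|f\|_2$. These facts are due to Haagerup \cite{Haa} for the free group; for the semicircular case, where the inequality is Bo\.zejko's, see \cite{Bia}. It follows that
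\begin{equation}\label{eq:ultra}
\|f_\zeta\|\le C(1-|\zeta|)^{-3/2}\|f\|_2,\qquad \zeta\in\C,\ |\zeta|<1 .
\end{equation}

We use the derivations
\[
\partial_ae_w=\sum_{w=uav}e_u\otimes e_v\quad(\iota=0),\qquad
\partial_ae_w=\sum_{w=uav}e_u\otimes e_{av}-\sum_{w=u\bar av}e_{u\bar a}\otimes e_v\quad(\iota=1).
\]
If $\partial_af=\sum u\otimes v$, then
\begin{equation}\label{eq:commute}
\partial_a(f_\zeta)=\sum u_\zeta\otimes v_\zeta,\qquad\partial_a(f^\sharp)=\sigma\sum v^\sharp\otimes u^\sharp,
\end{equation}
and we define
\begin{gather*}
\cD_af=\sum vu,\qquad \mathcal T_af=\sum uv^\sharp,\qquad
\delta_af=(1-\iota)x_af-\sigma\sum\big(\tau(u)v+\tau(v)u\big),\\
\mathcal J_a(\omega,f)=\omega\big(\cD_af+\sigma|\vartheta|(\cD_af)^\sharp\big).
\end{gather*}
Write $\equiv$ for equality modulo constants and commutators. In the Gaussian case $\delta_ae_v=e_{av}-1_{\{v=v'a\}}e_{v'}$. In the Haar case $\delta_ae_{av}=e_{av}$ if $av$ is cyclically reduced. Hence, for reduced $w\ne\emptyset$,
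\begin{equation}\label{eq:inverse}
e_w\equiv\sum_{w=cav\bar c}\delta_ae_v\quad(\iota=0),\qquad
e_w\equiv\sum_{\substack{w=cav\bar c\\ av\text{ does not end in }\bar a}}\delta_ae_{av}\quad(\iota=1).
\end{equation}
With $(u\otimes v)\#y=uyv$ and $\mathsf m(u\otimes y\otimes v)=\tau(y)uv$, the number operator $\mathcal Ne_w=|w|e_w$ satisfies
\begin{equation}\label{eq:number}
\mathcal Nf=\sum_{i\in[d]}\Big((1-\iota)\,\partial_if\#x_i-\sigma\,\mathsf m(\partial_i\otimes1+1\otimes\partial_i)\partial_if\Big).
\end{equation}
Indeed, for $f=e_w$ and $\iota=0$ the first terms add up to $|w|e_w+2\sum_{w=uiiv}e_ue_v$, and the second terms remove the last sum. For $\iota=1$, each letter of $w$ contributes $e_w$ once.

\subsection{The Schwinger--Dyson equations}

Let $\Delta(f)=\Tr f(x^N)-N\tau(f)$. For polynomials $\omega,f_1,\dots,f_n$, put $F=\prod_j\Delta(f_j)$ and $F_j=\prod_{l\ne j}\Delta(f_l)$. Integration by parts gives
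\begin{equation}\label{eq:SD}
N\,\E[\Delta(\delta_a\omega)F]=\E\Big[\sigma(\Delta\otimes\Delta)(\partial_a\omega)F+\vartheta\Tr(\mathcal T_a\omega)F+\sigma\sum_j\Tr\big(\mathcal J_a(\omega,f_j)\big)F_j\Big].
\end{equation}
To see this, let $\xi$ run over a suitably normalized orthogonal basis of the self-adjoint matrices of the class, respectively of the Lie algebra. Then
\begin{equation}\label{eq:casimir}
\sum_\xi\xi A\xi=\sigma\Tr A+\vartheta A^\sharp,\qquad
\sum_\xi\Tr(A\xi)\Tr(B\xi)=\sigma\Tr AB+|\vartheta|\Tr AB^\sharp .
\end{equation}
Differentiate $\Tr(\xi\omega)F$ along $x_a+t\xi$, respectively $e^{t\xi}x_a$, sum over $\xi$, and substitute $\Tr=N\tau+\Delta$. The leading terms cancel since $(\tau\otimes\tau)\partial_a\omega=(1-\iota)\tau(x_a\omega)$.

If the $f_j$ have total degree $l$, then $\E F$ is a rational function of $N$ for $N\ge Cl$ by the Wick and Weingarten formulas \cite{CS}. It is bounded as $N\to\infty$ by concentration. For $k\ge0$, let $M_k(f_1,\dots,f_n)$ be the coefficient of $N^{-k}$ in $\E F$, and let $W_k(f_1,\dots,f_n)$ be the coefficient of $N^{-k}$ in the joint cumulant of the $\Delta(f_j)$. We abbreviate $W_k(h)=W_k(h_1(P_1),\dots,h_r(P_r))$. For $r=1$ we also put $W_{-1}(h)=\tau(h_1(P_1))$.

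\subsection{Technical preliminary results}

By the Bernstein--Walsh inequality, a polynomial $g$ of degree at most $q$ satisfies
\begin{equation}\label{eq:BW}
|g(z)|\le e^{Cq|\Im z|}\|g\|_{I_{t+2}}\qquad\text{if }\dist(z,I_t)\le1 .
\end{equation}

\begin{lemma}[Cartwright, see {\cite[Theorem 2.3]{Hay}}]\label{lem:cartwright}
If $g(z)=\sum c_jz^j$ is holomorphic in the unit disc and takes no value more than $p$ times, then $|g(z)|\le C_p\max_{j\le p}|c_j|$ for $|z|\le\frac12$.
\end{lemma}

For a polynomial $F=\sum F_\mu Y^\mu$ in commuting variables, put $|F|_t=\sum|F_\mu|t^{|\mu|}$. The next lemma, in the spirit of Izumi's inequality \cite{Izu}, turns qualitative bounds into uniform ones.

\begin{lemma}\label{lem:uniform}
Let $\mathcal Z$ be a semialgebraic set, and let $y:\mathcal Z\to\C^n$ and $\varphi,\psi:\mathcal Z\to(0,\infty)$ be semialgebraic maps. There is a constant $C$ such that, for every integer $k\ge0$ and every polynomial $F$, the function $\psi\varphi^kF(y)$ is either unbounded or bounded by $C^{1+k+\deg F}|F|_1$.
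\end{lemma}

\begin{proof}
Put $p=1+k+\deg F$. Partition $\mathcal Z$ according to which of $\Re y_l,\Im y_l,\varphi,\psi$ exceed $1$ in modulus. On each piece, use the reciprocals of these functions, and the others themselves, as coordinates. Our function becomes a Laurent polynomial $G$ on a bounded semialgebraic set $\mathcal Y$, on which the inverted coordinates do not vanish. It has degree at most $p$ and coefficient sum at most $2^p|F|_1$.

By \cite[Theorem 0.1 and Corollary 4.9]{BM}, $\overline{\mathcal Y}$ is the analytic image of a compact real analytic manifold on which each coordinate is locally either zero or a monomial times a unit. Discard the components on which an inverted coordinate vanishes identically. Cover the rest by finitely many charts, chosen independently of $k$ and $F$. In each chart $G=u^{-\mu}g(u)$, where $|\mu|\le Cp$ and $g$ is holomorphic and bounded by $C^p|F|_1$ near a fixed closed polydisc.

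If $G$ is bounded on $\mathcal Y$, then by continuity it is bounded at the real points $u$ with nonzero coordinates. Hence $u^\mu$ divides $g$. The maximum principle now bounds $G$ by its values on the distinguished boundary of the polydisc, which are at most $C^p|F|_1$.
\end{proof}

\section{The coefficients of the expansion}\label{sec:coeff}

\subsection{Algebraic structure}

Let $\cE$ be the algebra of all $f$ with $\sum|\hat f(w)|\rho^{|w|}<\infty$ for some $\rho>\rho_0$, where $\rho_0$ is a large constant depending only on $d$.

Consider a finite set of \emph{states} $\alpha$, each carrying a letter $a(\alpha)$, and a matrix $B$ with $B_{\alpha\beta}=0$ unless $a(\alpha)a(\beta)$ is reduced. Its \emph{atoms} are
\[
g_{\alpha\beta}=\sum_{l\ge1}\ \sum_{\alpha=\gamma_1,\dots,\gamma_l=\beta}B_{\gamma_1\gamma_2}\cdots B_{\gamma_{l-1}\gamma_l}\,e_{a(\gamma_1)\cdots a(\gamma_l)} .
\]
They lie in $\cE$ if $B$ is small. By adding a mirror copy of the states, we may assume that $\sharp$ permutes the atoms. For two atoms put $\Pi(g,g')=\sum_w\hat g(w)\hat g'(w)$. This is a rational function of $B$: it is zero or an entry of $(1-T)^{-1}$, where $T$ is the compression of $B\otimes B$ to the pairs of states with equal letters.

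\begin{lemma}\label{lem:atoms}\leavevmode
\begin{enumerate}
\item For nonempty words of total length $l$, $|M_k(e_{w_1},\dots,e_{w_n})|\le C^l(Cl)^k\sqrt{n!}$, where $C$ depends only on $d$. Hence $M_k$, $W_k$ and the relations that \eqref{eq:SD} imposes on them extend to $\cE$.
\item Fix the states and $n$ atoms. For small $B$, $M_k(g_1,\dots,g_n)=F_k(B,\Pi)$, where $F_k$ is a polynomial with $\deg F_k\le C(k+1)$ and $|F_k|_1\le C^{k+1}k!$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{chain} of length $l\ge0$ is a concatenation $\sum\hat g_1(w_1)\cdots\hat g_l(w_l)e_{w_1\cdots w_l}$ of atoms. An atom has a definite first and last letter, so a chain with a non-reduced junction vanishes and can be discarded. Chains of positive length have trace zero.

Fix $t\ge2$. We work with combinations of tensor products of chains whose coefficients $F$ are polynomials in $(B,\Pi)$. The \emph{weight} of such a combination is the sum of $|F|_t\Theta^l$ over its terms, where $l$ is the total length and $\Theta$ is chosen below. We need two operations.

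\emph{Cutting.} For nonempty $u,v$ we have
\begin{equation}\label{eq:cut}
\hat g_{\alpha\beta}(uv)=\sum_{\gamma,\gamma'}\hat g_{\alpha\gamma}(u)B_{\gamma\gamma'}\hat g_{\gamma'\beta}(v).
\end{equation}
Thus $\partial_a$, applied to a chain of length $l$, raises the total length by at most one and multiplies the weight by at most $l\,t^C\Theta$. Removing the first letter does not raise the length and costs a factor $t^C$.

\emph{Pairing.} In \eqref{eq:product} and \eqref{eq:inverse} we sum over a word $c$ read at one end of a chain, while $\bar c$ is read at another end. Consider the terms in which exactly $j$ atoms are used up. The junctions met in the two readings divide $c$ into at most $j+1$ nonempty pieces, in one of at most $C^{j+1}$ patterns. After applying \eqref{eq:cut} at the ends of the pieces, the sum over each piece gives an entry of $\Pi$. In these terms the total length has dropped by $j$, and the coefficients have total norm at most $t^{C_1(j+1)}$. So pairing multiplies the weight by at most $2t^{C_1}$ whenever $\Theta\ge2t^{C_1}$. We take $\Theta=4t^{C_1}$.

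Given $n$ nonempty chains, apply \eqref{eq:inverse} to a shortest one, then \eqref{eq:SD}, and separate the constants by $\Tr=N\tau+\Delta$. This defines $M_k$ recursively as a polynomial in $(B,\Pi)$. Fix $l_0$, and let $b(k,n)$ be the supremum of $|M_k|_t\Theta^{-l}$ over $n$ nonempty chains of total length $l\le l_0-k$. The shortest chain has length at most $l_0/n$, so with $A=t^C$,
\begin{multline*}
b(k,n)\le A\Big[\frac{l_0}{n}\,b(k-1,n+1)+l_0\,b(k-1,n)+l_0\,b(k-1,n-1)\\
+b(k,n-1)+(n-1)\,b(k,n-2)\Big].
\end{multline*}
The last two terms come from $\tau(\mathcal T_a\omega)$ and $\tau(\mathcal J_a(\omega,f_j))$. They carry no factor $l_0$: estimating these scalars with $\Theta/2$ in place of $\Theta$ gains a factor $2^{-l'}$ for a chain of length $l'$ that disappears, and this absorbs its $l'$ cuts. We have $b(-1,n)=0$ and $b(k,0)=1_{\{k=0\}}$. Induction on $k$, and then on $n$, gives
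\[
b(k,n)\le(50A^2l_0)^k(5A)^n\sqrt{n!}.
\]

For (1), take $B=0$ and $t=2$. The atoms are then letters and all sums are finite. Cutting never raises the length, so the argument applies to all $l\le l_0$. For (2), take $l_0=n+k$. We get $|F_k|_t\le t^{C(k+1)}k!$ for all $t\ge2$, which gives both assertions.
\end{proof}

\begin{lemma}\label{lem:resolventatoms}
Let $P$ be a polynomial. For large $z$ in either half-plane, $(z-P)^{-1}$ is a linear combination of $1$ and of the atoms of a matrix $B(z)$ that tends to zero at infinity. The coefficients and the entries of $B(z)$ are algebraic functions of $z$.
\end{lemma}

\begin{proof}
After a translation we may assume that $P$ has no constant term and has degree $p\ge1$. Put $\xi=z^{-1/p}$. Draw one directed loop through a vertex $0$ for each monomial of $P$. This represents $(1-P/z)^{-1}$ as the $(0,0)$ entry of $R=(1-\sum_aA_ax_a)^{-1}$, where the scalar matrices $A_a$ are polynomials in $\xi$ vanishing at $0$. The equations
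\[
\gamma_b=A_b+\sum_{a:\ \bar ab\text{ reduced}}A_a\gamma_{\bar a}\gamma_b,\qquad
\gamma_\emptyset=1+\sum_aA_a\gamma_{\bar a}\gamma_\emptyset
\]
have invertible Jacobian at $\xi=0$. So they have an algebraic solution with $\gamma_b=O(\xi)$. The series with coefficients $\gamma_{a_1}\cdots\gamma_{a_l}\gamma_\emptyset$ on reduced words solves $R=1+\sum A_ax_aR$, and therefore equals $R$. Take the states $(a,\mu)$, with $B_{(a,\mu),(b,\mu')}=(\gamma_a)_{\mu\mu'}$ for reduced $ab$.
\end{proof}

\subsection{Growth near the spectrum}

Let $\mathcal B=\{f\in\mathcal A:\sum|w||\hat f(w)|^2<\infty\}$, with the norm $\|f\|+\sum_{i\in[d]}\|\partial_if\|_2$. Polynomials are dense in $\mathcal B$, as one sees by truncating $f_\zeta$, so the Leibniz rule holds in $\mathcal B$. Consequently a Neumann series converges in $\mathrm M_D(\mathcal B)$ as soon as its ratio has operator norm below $1$. By density, $\mathrm M_D(\mathcal B)$ is inverse closed in $\mathrm M_D(\mathcal A)$. We write $\Tr_D$ for the sum of the diagonal entries.

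\begin{definition}
A \emph{system} is a matrix $\Phi\in\mathrm M_D(\mathcal B)$, together with disjoint diagonal projections $p_1,\dots,p_d\in\mathrm M_D(\C)$, such that
\begin{equation}\label{eq:system}
\partial_i\Phi=\Psi p_i\otimes\Phi\qquad(i\in[d]),\qquad\text{where }\Psi=\iota+\Phi .
\end{equation}
Here $(Y\otimes Y')_{\alpha\beta}=\sum_\gamma Y_{\alpha\gamma}\otimes Y'_{\gamma\beta}$. We set $\omega_i(\Phi)=\Tr_D(p_i\Phi)$, and call two systems \emph{equivalent} if they have the same $\omega_i$. A system is \emph{small} if its entries lie in $\cE$.
\end{definition}

Direct sums of systems are systems. By \eqref{eq:commute}, so are $\Phi_\zeta$ and the matrix $\Phi'$ with entries $\Phi'_{\alpha\beta}=\sigma\Psi_{\beta\alpha}^\sharp$. The system $\Phi_\zeta$ is small for $\zeta$ near $0$. If $H\in\mathrm M_D(\C)$ and $\|\Phi H\|\le\frac12$, define $\Phi^H$ by
\[
\iota+\Phi^H=\Psi^H=(1-\Phi H)^{-1}\Psi .
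\]
Then $\Phi^H=\Phi+\Phi H\Psi^H$, whence $\partial_i\Phi^H=\Psi^Hp_i\otimes(\Phi+\Phi H\Psi^H)$. So $\Phi^H$ is a system, of norm at most $2\|\Phi\|+3$.

The following smoothing property is the source of the exponent $3/2$. Its point is that the bounds do not depend on $\Phi$.

\begin{lemma}\label{lem:gauge}
Let $\Phi$ be a system of size $D$, and let $|\zeta|<1$. Then $\Phi_\zeta$ is equivalent to a system $\tilde\Phi$ of size at most $D$ with
\[
\|\tilde\Phi\|_2\le C_D(1-|\zeta|)^{-1/2},\qquad\|\tilde\Phi\|\le C_D(1-|\zeta|)^{-2}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the first bound; one then applies it at $\sqrt\zeta$ and uses \eqref{eq:ultra}. After compressing, we may assume $\sum p_i=1$. Put $t=1-|\zeta|^2$.

Let $\partial^{(n)}f$ be the family, indexed by $[d]^n$, obtained by differentiating $n$ times, always in the last tensor factor. Then $\partial^{(n)}e_w$ is a signed sum of at most $\binom{|w|+n-1}{n}\le t^{-n}(1-t)^{-|w|}$ distinct basis vectors, each of which determines $w$. Hence $\|\partial^{(n)}f_\zeta\|_2^2\le t^{-n}\|f\|_2^2$.

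Consider the positive map $\mathcal S(Y)=\tau(\Psi_\zeta(\sum_ip_iYp_i)\Psi_\zeta^*)$ on $\mathrm M_D(\C)$. Iterating \eqref{eq:system} gives
\[
\Tr\mathcal S^n\big(\tau(\Phi_\zeta\Phi_\zeta^*)\big)=\|\partial^{(n)}\Phi_\zeta\|_2^2=O(t^{-n}).
\]
Since $\mathcal S(1)\le2+2\tau(\Phi_\zeta\Phi_\zeta^*)$, we have $\Tr\mathcal S^{n+1}(1)\le2\Tr\mathcal S^n(1)+O(t^{-n})$, and so $\Tr\mathcal S^n(1)=O((3/t)^n)$. As in Rota's similarity theorem, put $Y=\sum_{n\ge0}(t/4)^n\mathcal S^n(1)$. Then $Y\ge1$ and $\mathcal S(Y)\le4Y/t$. The matrix $S=(\sum p_iYp_i)^{1/2}$ commutes with all $p_i$, so $S^{-1}\Phi_\zeta S$ is a system equivalent to $\Phi_\zeta$. Finally,
\[
\|S^{-1}\Psi_\zeta S\|_2^2=\Tr\big(S^{-2}\mathcal S(Y)\big)\le\frac4t\Tr(S^{-2}Y)=\frac{4D}t.\qedhere
\]
\end{proof}

For a small system we define its \emph{potential}
\begin{equation}\label{eq:potential}
\ell(\Phi)=\int_0^1\sum_{i\in[d]}\delta_i\omega_i(\Phi_\zeta)\,\frac{d\zeta}\zeta\in\cE .
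\end{equation}
The sum vanishes at $\zeta=0$, because $\Phi_0=\iota\tau(\Phi)$. In $\cE$ we allow convergent series of commutators in the relation $\equiv$; the functionals $W_k$ respect it.

\begin{lemma}\label{lem:potential}
For a small system and sufficiently small $H$,
\[
\cD_i\ell(\Phi)=\omega_i(\Phi)-\iota\tau(\omega_i(\Phi)),\qquad
\ell(\Phi^H)\equiv\ell(\Phi)+\sum_{n\ge1}\frac1n\Tr_D(\Phi H)^n .
\]
\end{lemma}

\begin{proof}
Let $G=\sum_j\big((1-\iota)x_jp_j-\sigma p_j(\iota+2\tau(\Phi))p_j\big)$. By \eqref{eq:number} and \eqref{eq:system}, $\mathcal N\Phi=\Psi G\Phi$ and $\sum_j\delta_j\omega_j\equiv\Tr_D(G\Phi)$. As $G$ commutes with $p_i$,
\[
\cD_i\Tr_D(G\Phi)=(1-\iota)\omega_i+\Tr_D(p_i\Phi G\Psi)=(1-\iota+\mathcal N)\omega_i .
\]
For the system $\Phi_\zeta$, the right-hand side is $\zeta\frac{d}{d\zeta}\omega_i(\Phi_\zeta)$. Integration gives the first identity.

The image of the series under $\cD_i$ is $\Tr_D(p_i\Phi H\Psi^H)=\omega_i(\Phi^H)-\omega_i(\Phi)$. In the Haar case $\tau\circ\cD_i=0$. So in both cases the two sides of the second identity have the same images under all $\cD_i$. Expand their difference in monomials, which is allowed as $\rho_0$ is large. The coefficients sum to zero over each nontrivial cyclic class, respectively conjugacy class. Hence the difference is $\equiv0$.
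\end{proof}

Call a function of several systems \emph{regular} if it is continuous for the operator norm and holomorphic along holomorphic families. A regular function is determined by its values on small systems: replace each argument $\Phi$ by $\Phi_\zeta$, and continue from $\zeta=0$ to $\zeta=1$.

\begin{proposition}\label{prop:growth}
For all $k\ge0$ and $r\ge1$, the function $W_k(\ell(\Phi^1),\dots,\ell(\Phi^r))$ has a regular extension $V_k$ to all systems. It vanishes if $k<r-2$. If $\|\Phi^1\|\le\Lambda$ and $\|\Phi^j\|\le\Lambda'$ for $j\ge2$, where $\Lambda\ge\Lambda'\ge2$, then
\[
|V_k(\Phi^1,\dots,\Phi^r)|\le C(\log\Lambda)^C\Lambda^{3k/2}(\Lambda'/\Lambda)^{\min(k,r-1)/2}.
\]
Here $C$ depends on $d$, $k$, $r$ and the sizes of the systems.
\end{proposition}

\begin{proof}
We argue by induction on $k$. If $r=1$ we take $\Lambda'=\Lambda$.

\medskip\noindent\textbf{Step 1: the recursion.}
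Let $f=(f_1,\dots,f_{r-1})$ and $\partial_i\omega=\sum u\otimes v$. Passing to cumulants in \eqref{eq:SD} gives, for $k\ge1$,
\begin{align}
W_k(f,\delta_i\omega)={}&\sigma\sum\Big[W_{k-1}(f,u,v)+\sum_{\substack{S\sqcup S'=[r-1]\\k_1+k_2=k-1,\ k_1,k_2\ge0}}W_{k_1}(f_S,u)W_{k_2}(f_{S'},v)\Big]\notag\\
&+\vartheta W_{k-1}(f,\mathcal T_i\omega)+\sigma\sum_jW_{k-1}\big(f_{[r-1]\setminus\{j\}},\mathcal J_i(\omega,f_j)\big).\label{eq:connected}
\end{align}
For $k=0$ the right-hand side is $\vartheta\tau(\mathcal T_i\omega)$ if $r=1$, it is $\sigma\tau(\mathcal J_i(\omega,f_1))$ if $r=2$, and it is zero otherwise. With \eqref{eq:inverse}, this shows inductively that $W_k=0$ for $k<r-2$.

Take small systems, put $f_j=\ell(\Phi^j)$ and $\omega=\omega_i(\Phi^r)$, and sum over $i$. Call the result $E(\Phi^1,\dots,\Phi^r)$. By \eqref{eq:system} and Lemma \ref{lem:potential}, each new argument in \eqref{eq:connected} is a combination of constants, of entries, and of products of two entries of the systems $\Phi^j,(\Phi^j)'$.

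These are derivatives of potentials. Let $E_{\alpha\beta}$ denote the matrix units. By Lemma \ref{lem:potential}, $\Phi_{\alpha\beta}\equiv\frac{d}{dt}\ell(\Phi^{tE_{\beta\alpha}})$ at $t=0$. Likewise, a product $\Phi_{\alpha\beta}\tilde\Phi_{\gamma\gamma'}$ is the mixed derivative at $0$ of $\ell((\Phi\oplus\tilde\Phi)^H)$, with $H=tE_{\beta\gamma}+\tilde tE_{\gamma'\alpha}$. The perturbed systems are defined for $|t|\le1/(2\|\Phi\|)$ and $|\tilde t|\le1/(2\|\tilde\Phi\|)$.

By the induction hypothesis, $E$ therefore has a regular extension, and in Cauchy's estimate each entry costs a constant times the norm of its own system. By uniqueness of regular extensions, $E$ depends only on the equivalence classes of its arguments, and it vanishes when $\Phi^r$ is replaced by $\Phi^r_0$. In accordance with \eqref{eq:potential}, we define
\[
V_k(\Phi^1,\dots,\Phi^r)=\int_0^1E(\Phi^1,\dots,\Phi^{r-1},\Phi_\zeta^r)\,\frac{d\zeta}{\zeta}.
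\]
By the Schwarz lemma the integrand is locally uniformly bounded, so $V_k$ is regular. Moreover, the integral over $[0,\frac12]$ is at most the maximum of $|E|$ on $|\zeta|=\frac12$. There Lemma \ref{lem:gauge} replaces $\Phi^r_\zeta$ by a system of bounded norm, so the estimates below also cover this part.

\medskip\noindent\textbf{Step 2: the bound.}
For $k=0$ and $\zeta\in[\frac12,1]$ we have $|E|\le C\min(\Lambda^2,(1-\zeta)^{-1})$. The first bound is contractivity. The second follows from the $L^2$ estimate of Lemma \ref{lem:gauge}, together with $\tau(f_\zeta g)=\tau(f_{\sqrt\zeta}\,g_{\sqrt\zeta})$ when $r=2$. The integral is $O(\log\Lambda)$.

Let $k\ge1$. By contractivity and Lemma \ref{lem:gauge}, we may replace $\Phi^r_\zeta$ by a system of norm at most $C\Lambda_\zeta$, where $\Lambda_\zeta=\min(\Lambda',(1-\zeta)^{-2})$. We have
\[
\int_0^1\Lambda_\zeta\,d\zeta\le2\Lambda'^{1/2},\qquad\int_0^1\Lambda_\zeta^2\,d\zeta\le2\Lambda'^{3/2}.
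\]
Put $\theta=(\Lambda'/\Lambda)^{1/2}$. The terms of \eqref{eq:connected} containing $\mathcal J_i$ thus cost a factor $C\Lambda\Lambda'^{1/2}=C\Lambda^{3/2}\theta$, and the others cost $C\Lambda^{3/2}\theta^3$. Up to logarithms, each term is at most $\Lambda^{3k/2}\theta^p$. In the order of \eqref{eq:connected}, and with $1\in S$, say, the exponents $p$ are
\[
3+\min(k-1,r),\quad 3+3k_2+\min(k_1,|S|),\quad 3+\min(k-1,r-1),\quad 1+\min(k-1,r-2).
\]
The product term vanishes unless $k_2+1\ge|S'|$. Hence $p\ge\min(k,r-1)$ in every case.
\end{proof}

\begin{lemma}\label{lem:resolventsystem}
For $P\in\{P_1,\dots,P_r\}$, the resolvent $R=(z-P)^{-1}$ is an entry of a system that is holomorphic in $z\notin I$, is small for large $z$, and has norm at most $C(1+\|R\|)$.
\end{lemma}

\begin{proof}
Consider a monomial of $P$, and introduce one index for each of its letters. For $\iota=0$, cut the monomial at an index by deleting the letter. For $\iota=1$, cut just before a letter $i$ and just after a letter $\bar i$. Let $p_i$ project on the indices with letter $i$ or $\bar i$, and give the sign $-1$ to inverse letters and $+1$ to the others.

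For $\alpha<\beta$, let $\Theta_{\alpha\beta}$ be the monomial between the two cuts, times the sign of $\beta$. Let $\Theta_{\alpha\alpha}=-1$ for inverse letters, and let the other entries vanish. Let $u_\beta$ be the part before the cut, times the sign of $\beta$ and the coefficient of the monomial. Let $v_\alpha$ be the part after the cut. Take the direct sum over all monomials. The Leibniz rule shows that $\Theta$ is a system, and that the row $u$ and the column $v$ satisfy
\[
\partial_iP=up_i\otimes v,\qquad\partial_iu=up_i\otimes\Theta,\qquad\partial_iv=(\iota+\Theta)p_i\otimes v .
\]
Since $\partial_iR=Rup_i\otimes vR$, the matrix $\begin{psmallmatrix}R&Ru\\ vR&\Theta+vRu\end{psmallmatrix}$ is a system with projections $0\oplus p_i$.
\end{proof}

\subsection{A bound uniform in the order}

By the last two results, $W_k(z):=W_k((z_1-P_1)^{-1},\dots,(z_r-P_r)^{-1})$ extends holomorphically to $(\C\setminus I)^r$. For polynomials $h_j$,
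\begin{equation}\label{eq:cauchy}
W_k(h)=\frac1{(2\pi \mathrm i)^r}\oint\cdots\oint h_1(z_1)\cdots h_r(z_r)W_k(z)\,dz,
\end{equation}
and we use this formula to define $W_k(h)$ for $h_j$ holomorphic near $I$. Write $z'=(z_2,\dots,z_r)$ and $\eta_j=\dist(z_j,I)$.

\begin{proposition}\label{prop:master}
For $z'$ outside a proper algebraic set, there is a nonempty set $\Sigma(z')\subset I$ of at most $C$ points with the following property. Put $\kappa=\dist(z_1,\Sigma(z'))$, let $\eps>0$, and let $z$ range over a bounded subset of $(\C\setminus I)^r$. If $\Lambda\ge\Lambda'\ge1$, $\kappa\ge1/\Lambda$, and $\eta_j\ge1/\Lambda'$ for $j\ge2$, then
\begin{equation}\label{eq:master}
|W_k(z)|\le C^{k+1}k!\ \frac{\Lambda^{3k/2+\eps}(\Lambda'/\Lambda)^{\min(k,r-1)/2}}{\kappa\,\eta_2\cdots\eta_r}
\end{equation}
for all $k\ge0$, with $C$ independent of $k$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:atoms} and \ref{lem:resolventatoms} and the moment--cumulant formula, $W_k(z)=F_k(y(z))$ near infinity in each product of half-planes. Here $y$ is a vector of algebraic functions independent of $k$, $\deg F_k\le C(k+1)$, and $|F_k|_1\le C^{k+1}k!$. Slit each half-plane along vertical segments joining the real axis to the singularities of the one-variable functions in Lemma \ref{lem:resolventatoms}. On the products of slit half-planes, $y$ is single-valued, meromorphic and semialgebraic, and the identity persists.

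Let $Q(z)$ be the product of the leading coefficients and the discriminants of the minimal polynomials of all components of $y$. If $Q(\cdot,z')\not\equiv0$, let $\Sigma(z')$ consist of $\pm K$ and the nearest points in $I$ to the roots of $Q(\cdot,z')$. For such $z'$, the function $z_1\mapsto W_k(z)$ continues analytically along every path avoiding these roots. It is algebraic of degree bounded in terms of $k$. So on any disc it is constant or takes each value at most $p_k$ times.

We first prove \eqref{eq:master} with an unspecified constant $C_k$. Proposition \ref{prop:growth}, Lemma \ref{lem:resolventsystem} and Cauchy's estimate give this bound with $\eta_1$ in place of $\kappa$, both in the hypothesis and in the conclusion. This settles the case $\eta_1\ge\kappa/4$. Otherwise, say, $z_1=t+\mathrm i\eta_1$ with $t\in I$, and there is no root within distance $\kappa/2$ of $t$. Apply Lemma \ref{lem:cartwright} on the disc of center $t+\mathrm i\kappa/8$ and radius $\kappa/4$. The Taylor coefficients are controlled on the concentric circle of radius $\kappa/16$, where the distance to $I$ is at least $\kappa/16$. This gives the bound with a constant $C_k$.

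We may assume that $\eps$ is rational and $k\ge r-1$. Apply Lemma \ref{lem:uniform} on the set of admissible $(z,\Lambda,\Lambda')$ with $z$ in the slit domain and $Q(z)\ne0$, taking
\[
\varphi=\Lambda^{-3/2},\qquad\psi=\kappa\,\eta_2\cdots\eta_r\,\Lambda^{-\eps}(\Lambda/\Lambda')^{(r-1)/2}.
\]
Points of the slits and of $\R\setminus I$ with $Q(z)\neq0$ can be included by choosing one-sided boundary values of $y$. This yields $C_k\le C^{k+1}k!$. The remaining points follow by continuity in $z_1$.
\end{proof}

\section{Asymptotic expansion for polynomial test functions}\label{sec:poly}

In this section $h_j$ is a polynomial of degree at most $q_j$, where $q_1\ge\dots\ge q_r\ge1$. We put $q'=q_2\cdots q_r$, with $q_2=q'=1$ if $r=1$. We fix a small $\eps>0$, assume that $N$ is large, and set
\[
\mathsf B_k=q_1^{3k/2+\eps}(q_2/q_1)^{\min(k,r-1)/2}\,q' .
\]

\subsection{Degrees up to $N^{2/3}$}

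\begin{proposition}[Expansion uniform in the order]\label{prop:low}
Let $\|h_j\|_{I_2}\le1$. For all $k\ge0$,
\begin{equation}\label{eq:coeff}
|W_k(h)|\le C^{k+1}\min(k,q_1)^{-k/2}\,\mathsf B_k ,
\end{equation}
where $0^0=1$. For $N\ge Cq_1$ we have $\cC_N(h)=\sum_{k\ge r-2}W_k(h)N^{-k}$. If $q_1\le N^{2/3}$, then for all $m\ge0$,
\begin{equation}\label{eq:low}
\Big|\cC_N(h)-\sum_{k=r-2}^{m-1}\frac{W_k(h)}{N^k}\Big|\le\frac{C^{m+1}\,\mathsf B_m}{\min(m,q_1)^{m/2}N^m}.
\end{equation}
The constant $C$ does not depend on $k$, $m$ or the degrees.
\end{proposition}

\begin{proof}
Let $k\le q_1$ and $k'=\max(k,1)$. In \eqref{eq:cauchy} take the contours $\eta_j=\min(1,k'/q_j)$, on which $|h_j|\le C^{k'}$ by \eqref{eq:BW}. Apply \eqref{eq:master} with $\eps/2$, $\Lambda=q_1/k'$ and $\Lambda'=\max(1,q_2/k')$. Since $\Sigma(z')$ has boundedly many points, $\oint|dz_1|/\kappa\le C\log(2\Lambda)$. This gives \eqref{eq:coeff}.

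Let $k>q_1$. The coefficients of $h_j(P_j)$ have absolute sum at most $C^{q_j}$. So Lemma \ref{lem:atoms}(1) gives $|W_k(h)|\le(Cq_1)^k$, which implies \eqref{eq:coeff}. It also shows that the series converges for $N\ge Cq_1$, and by rationality its sum is $\cC_N(h)$.

Finally, $\mathsf B_{m+j}\le q_1^{3j/2}\mathsf B_m$. The tail of the series is therefore at most the right-hand side of \eqref{eq:low} times
\[
\sum_{j\ge0}(Cq_1^{3/2}/N)^j\min(j,q_1)^{-j/2}\le\sum_{j\ge0}C^jj^{-j/2}+\sum_{j\ge0}(Cq_1/N)^j=O(1).\qedhere
\]
\end{proof}

\subsection{A lower bound for determinants}

In this subsection we allow any finite family of independent matrices of one symmetry class, each of which is Haar-distributed or Gaussian, Hermitian or skew-Hermitian. The Gaussian ones are normalized to have limiting norm $2$. The symbols $\tau$ and $\Delta$ refer to the free limit of this family.

\begin{lemma}\label{lem:det}
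Let $L$ be a $D\times D$ matrix of polynomials in these matrices and their adjoints. Assume that $L\psi$ can be computed from the $D$ components of a vector $\psi$ by linear combinations and at most $S\ge D$ matrix--vector products. Then, for $0<\eta<1$,
\[
\E\,\Delta\big(\Tr_D\log(\eta+L^*L)\big)\ge-CS^2\log\big(N(2+\|L\|)/\eta\big),
\]
where $\|L\|$ is the norm in the free limit and $C$ is universal.
\end{lemma}

\begin{proof}
Let $N_0$ be a large even multiple of $S$. The bound is trivial for $N<N_0$. For a standard Gaussian vector $\psi\in\C^{DN}$, put $\mathcal K=\eta+\|L\psi\|^2/\|\psi\|^2$. Integration in polar coordinates gives
\[
Z_N:=\E\det(\eta+L^*L)^{-1}=\E\,\mathcal K^{-DN}.
\]

We compute $\mathcal K$ by successive exposure, as in the tridiagonal models of \cite{DE}. The matrices act on $\mathbb F^n$, where $\mathbb F$ is $\R$, $\C$ or $\mathbb H$, $\beta=\dim_\R\mathbb F$, and $n$ is $N$ or $N/2$. Reveal first the components of $\psi$, split into real and imaginary parts if $\mathbb F=\R$ and scaled to have mean square length one. Then reveal the required images, one at a time. Maintain an orthonormal basis of the span $V$ of the revealed vectors, and record only coordinates in this basis. By linearity, a matrix need only be applied to a unit vector of $V$ that is orthogonal to the subspace on which this matrix is already known. The component of the new vector orthogonal to $V$ defines the next basis vector. There are $O(S)$ steps, and $\mathcal K$ is a function of the record that does not depend on $N$.

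Given the past, with $p=\dim V$, invariance determines the law of the new coordinates. In a Gaussian step they are $O(S)$ independent real Gaussian variables with variances proportional to $1/N$, and an independent squared length $t$ with density proportional to $t^{\beta(n-p)/2-1}e^{-\beta nt/2}$. In a Haar step they form a point $y$ in a unit ball of dimension $O(S)$, with density proportional to $(1-|y|^2)^{\beta(n-p)/2-1}$.

In each step, the ratio of the densities for $N$ and for $N_0$ is thus a normalizing factor times the $(N-N_0)$-th power of a function with values in $[0,1]$ that is independent of $N$. This function is a product of powers of $e^{-y^2}$, $te^{1-t}$ and $1-|y|^2$. The normalizing factor is at least $1$, and at most $N^{CS}$ by Stirling's formula. Hence the laws of the record satisfy
\[
F^{N-N_0}\le\frac{d\P_N}{d\P_{N_0}}\le N^{CS^2}F^{N-N_0}
\]
for a function $0\le F\le1$ independent of $N$. With $\lambda=\operatorname{ess\,sup}F\mathcal K^{-D}$, we conclude that
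\[
\lambda=\lim_{N\to\infty}Z_N^{1/N},\qquad Z_N\le N^{CS^2}\lambda^{N-N_0}\eta^{-DN_0}.
\]
Lemma \ref{lem:apriori}(3), applied to a truncation of $\log(\eta+t)$, gives $\log\lambda\le-\tau\Tr_D\log(\eta+L^*L)$. Jensen's inequality $\E\log\det(\eta+L^*L)\ge-\log Z_N$ finishes the proof.
\end{proof}

Put $u_{j,N}(z)=\E\,\Delta(\log|z-P_j|)$, which is harmonic off the real line, and fix a large constant $A$. For bounded $z$,
\begin{equation}\label{eq:ubound}
|u_{j,N}(z)|\le CN^\eps\qquad\text{if }\dist(z,I_2)\ge\tfrac12N^{-2/3+\eps}\text{ and }|\Im z|\ge N^{-A}.
\end{equation}
Indeed, $\log|z-t|$ then differs negligibly on $I_2$ from a polynomial of degree at most $N^{2/3}$, and \eqref{eq:low} applies with $r=1$ and $m=0$.

Let $\Gamma_j$ be the contour $\dist(z,I_3)=1/q_j$, with the points where $|\Im z|<N^{-A}$ removed. Suppose that $q_1\le N$, $E\in I$ and $\max(1/q_1,\frac12N^{-2/3+\eps})\le\varrho\le1$. Then
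\begin{equation}\label{eq:average}
\int_{\Gamma_1}\frac{1+|u_{1,N'}(z)|}{1+|z-E|^2/\varrho^2}\,|dz|\le C\varrho N'^{\eps}\qquad\text{for all }N'\ge N .
\end{equation}
To see this, apply Lemma \ref{lem:det} with $L=z-P_1$ and $\eta=N'^{-6}$. It shows that the harmonic function $v(z)=u_{1,N'}(z)+C\log(N'|z+2\mathrm i|)$ is positive for $\Im z>N'^{-2}$. The Poisson representation gives
\[
\int_\R\frac{v(t+\mathrm i/q_1)}{1+(t-E)^2/\varrho^2}\,dt\le\pi\varrho\,v(E+\mathrm i/q_1+\mathrm i\varrho).
\]
Now \eqref{eq:ubound} bounds the right-hand side, as well as the contribution of the two ends of $\Gamma_1$. The lower half of the contour is symmetric.

\subsection{Degrees beyond $N^{2/3}$}

From now on we assume
\begin{equation}\label{eq:range}
q_1>N^{2/3},\qquad q_1q'\le N^{1-\eps};
\end{equation}
in particular $q_2\le N^{1/3}$. Let $\cR_N(h)=\tilde\cC_N(h)-N^{2-r}W_{r-2}(h)$. An argument $z_j$ stands for the test function $t\mapsto(z_j-t)^{-1}$.

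\begin{lemma}\label{lem:local}
If $z_j\in\Gamma_j$ for all $j$, then
\[
|\cR_N(z)|\le CN^{2-r}q_1^rq'^2\sum_{N'\in\{N,2N,4N,\dots\}}N'^{-1+2\eps}\big(1+|u_{1,N'}(z_1)|\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori}(1) we may work with the cumulant of $F_j=\Tr(z_j-X_j^N)^{-1}$.

\medskip\noindent\textbf{Step 1: Gaussian variables in the Haar case.}
Let $n$ be an integer in $[\log^2N,4\log^2N]$. Write $x_i^N=e^{H_{i,1}}\cdots e^{H_{i,n}}U_i$, where the $U_i$ are Haar-distributed, the $H_{i,l}$ are Gaussian elements of the Lie algebra, and all are independent. We claim that
\begin{equation}\label{eq:conditional}
C_r(F_1,\dots,F_r)-\E\,C_r(F_1,\dots,F_r\mid U)\quad\text{is negligible.}
\end{equation}

Let $V=(e^{H_{i,1}})_i$, and let $\xi$ be a traceless direction in the Lie algebra. Since $Ve^{t\xi}$ and $e^{t\xi}V$ have the same law, the derivative of $U\mapsto\E F(VU)$ along $e^{t\xi}U$ is the expected derivative of $F$ in the direction $\frac12(\xi+V\xi V^{-1})$. By Schur's lemma this direction has mean square norm $\frac12(1+\gamma_N)\|\xi\|^2$, where $\gamma_N=\E|\tr e^{H_{1,1}}|^2+O(1/N)$ has a limit smaller than $1$. Thus each step contracts Lipschitz constants, by a fixed factor, on the cosets of the commutator subgroup.

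After $n$ steps, the conditional moments of $F_2,\dots,F_r$ given $U$ differ negligibly from their means on the coset of $U$. These means differ negligibly between cosets. Indeed, products of $F_2,\dots,F_r$ are approximated with negligible error by polynomials of degree $O(\sqrt N)$ in the matrix entries, and these are orthogonal to the nontrivial characters of the group. In the law of total cumulance, every partition with at least two blocks has a block not containing $1$, whose conditional cumulant is constant up to a negligible error. This proves \eqref{eq:conditional}.

\medskip\noindent\textbf{Step 2: reduction to one trace.}
The forest formula \cite{BK,AR} states that, for smooth functions of a standard Gaussian vector with polynomially bounded derivatives,
\[
C_r(F_1,\dots,F_r)=\sum_T\int_{[0,1]^T}\E\Big[\prod_{\{j,l\}\in T}\nabla_j\cdot\nabla_l\ \prod_{j=1}^rF_j(\xi^{(j)})\Big]dw .
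\]
Here $T$ runs over the trees on $[r]$, and the $\xi^{(j)}$ are jointly Gaussian copies of the vector, with correlation given by the minimum of $w$ along the path in $T$. In particular they are linear combinations of $r$ independent copies.

Apply this formula, conditionally on $U$ in the Haar case, and differentiate exponentials by Duhamel's formula. By \eqref{eq:casimir}, each edge joins two distinct traces and contributes a factor $1/N$. Up to a negligible error,
\begin{equation}\label{eq:onetrace}
N^{r-2}\cC_N(z)=\int\E\tr f\,d\pi(f),\qquad f=A_1R_1\cdots A_DR_D,\quad D\le3r .
\end{equation}
The complex measure $\pi$ has total variation at most $\log^CN$, and for given $n$ it is independent of $N$. Each $A_l$ is a product of boundedly many Gaussian matrices, or of $O(n)$ unitary factors. Each $R_l$ has the form $(z_j-Y_l)^{-1}$, where $Y_l$ is distributed as $X_j^N$ or $(X_j^N)^\sharp$. The index $j$ occurs at most $1+\deg_T(j)$ times.

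Let $\Omega$ be the event that all Gaussian matrices involved have norm at most $3$; its complement has exponentially small probability. The degrees in $T$ sum to $2r-2$. So, on $\Omega$ and in the free limit,
\[
\|f\|\le\mathsf n:=Cq_1^rq'^2 .
\]

\medskip\noindent\textbf{Step 3: the estimate for one trace.}
Let $L_t$ be the cyclic block matrix with the $R_l^{-1}$ on the diagonal and the $-A_l$ next to it, one of them multiplied by $t$, so that $\det L_t=\det L_0\det(1-tf)$. For $|t|\le1/(2\mathsf n)$ we have $\|L_t^{-1}\|\le N^C$ on $\Omega$ and in the free limit.

Replace the exponentials by their Taylor polynomials of degree $\lceil\log^2N\rceil$, and apply Lemma \ref{lem:det} with $S=\log^CN$ and with $\eta$ a sufficiently large negative power of $N$. The replacement, the regularization and the complement of $\Omega$ change the result by $O(1)$. Hence the holomorphic function $\phi(t)=\E[1_\Omega\Delta(\log(1-tf))]$ satisfies $\phi(0)=0$ and
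\[
\Re\phi(t)\ge-\log^CN-C\sum_j|u_{j,N}(z_j)| .
\]
The Borel--Carath\'eodory inequality bounds $\phi'(0)$. Using \eqref{eq:ubound} for $j\ge2$, we get
\[
|\E\,\Delta(f)|\le C\mathsf nN^\eps\big(1+|u_{1,N}(z_1)|\big).
\]

Thus \eqref{eq:onetrace} differs from $\int\tau(f)\,d\pi$ by at most $C\mathsf nN^{-1+2\eps}(1+|u_{1,N}(z_1)|)$. The same holds in every dimension $N'\ge N$. Using a common $n$ for $N'$ and $2N'$ bounds the increment of $N^{r-2}\cC_N(z)$ between these two dimensions. Its limit is $W_{r-2}(z)$, by Proposition \ref{prop:low} and the Chebyshev expansion of the resolvents on $I_2$. Summing the increments proves the lemma.
\end{proof}

\begin{proposition}\label{prop:high}
Assume \eqref{eq:range} and $\|h_j\|_{I_5}\le1$. Then
\[
|\cR_N(h)|\le CN^{4\eps}\,\frac{q_1^3}{N^2}\Big(\frac{q_1}N\Big)^{r-1}\big(q_2^{(r-1)/2}q'+q'^2\big).
\]
\end{proposition}

\begin{proof}
By Cauchy's formula and \eqref{eq:BW}, it suffices to bound $\cR_N(h_1,z')$ for almost all $z'\in\Gamma_2\times\dots\times\Gamma_r$. The arcs removed from the contours contribute $O(N^{C-A})$ with $C$ independent of $A$, which is harmless. Fix $z'$, write $\Sigma=\Sigma(z')$, and put
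\[
\lambda=q_1^3/N^2\ge1,\qquad\nu=\lceil N^{-\eps/2}(N/q_1)^2\rceil,\qquad\varrho=N^{\eps/2}/\nu .
\]
Then $q_2\le\nu\le q_1$ and $\frac12\lambda N^\eps\le q_1\varrho\le\lambda N^\eps$.

\medskip\noindent\textbf{Step 1: a partition of unity.}
For $E\in\Sigma$, with $T_\nu$ the Chebyshev polynomial and $c_0=|I_5|^{-2}$, let
\[
F_E(t)=\frac{T_\nu\big(1+c_0(\varrho^2-(t-E)^2)\big)^2}{T_\nu(1+c_0\varrho^2)^2}.
\]
On $I_5$ this polynomial takes values in $[0,1]$, equals $1$ at $E$, and is negligible for $|t-E|\ge\varrho$. Put $\Xi=\prod_E(1-F_E)$ and $p=\lceil q_1/\nu\rceil$. Telescoping $1-\Xi^p$ gives
\[
h_1=g+\sum_{E\in\Sigma}g_E,\qquad g=h_1\Xi^p,\qquad|g_E|\le\min(1,pF_E)\text{ on }I_5,
\]
where all these polynomials have degree at most $Cq_1$.

\medskip\noindent\textbf{Step 2: near $\Sigma$.}
The polynomial $g_E(t)(1+(t-E)^2/\varrho^2)$ is bounded on $I_5$. By \eqref{eq:BW}, $|g_E(z)|\le C(1+|z-E|^2/\varrho^2)^{-1}$ on $\Gamma_1$. Lemma \ref{lem:local} and \eqref{eq:average} give
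\[
|\cR_N(g_E,z')|\le CN^{1-r+3\eps}\varrho\,q_1^rq'^2\le CN^{4\eps}\lambda\,(q_1/N)^{r-1}q'^2 .
\]

\medskip\noindent\textbf{Step 3: away from $\Sigma$.}
For $j\ge2$, truncate the Chebyshev series of $(z_j-t)^{-1}$ on $I_2$ at degree $q_1$. Within distance $c/q_j$ of $I_2$, the error is at most $N^Ce^{-cq_1/q_2}\le N^Ce^{-c\lambda N^\eps}$. After this replacement, Proposition \ref{prop:low} expands the cumulant in a convergent series. By \eqref{eq:coeff}, its terms with $k\ge k_0:=\lambda\log^2N$ are at most $N^C2^{-k}$, so their sum is negligible. In the terms with $k<k_0$ we restore the resolvents. By \eqref{eq:cauchy} and \eqref{eq:master} with $\Lambda=Cq_1$, this costs at most $\exp(Ck_0\log N-c\lambda N^\eps)$. Thus, up to a negligible error,
\begin{equation}\label{eq:far}
\cR_N(g,z')=\sum_{r-1\le k<k_0}N^{-k}W_k(g,z').
\end{equation}

The polynomial $\Xi$ has degree $O(\nu)$ and vanishes on $\Sigma$. By \eqref{eq:BW} and the Schwarz lemma, $|\Xi(z_1)|\le C\nu\kappa$ for $\kappa\le1/\nu$. If $\Lambda$ is a large constant multiple of $\nu$, it follows that $|g|\le e^{Cq_1/\Lambda-p}\le1$ on $\{\kappa\le1/\Lambda\}$.

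Integrate in $z_1$ over the boundary of $\{\eta_1\le1/q_1\}\cup\{\kappa\le1/\Lambda\}$. There $|g|\le C$, $\kappa\ge1/\Lambda$ and $\oint|dz_1|/\kappa\le C\log N$. So \eqref{eq:master} with $\Lambda'=q_2$ gives
\[
N^{-k}|W_k(g,z')|\le N^{2\eps}C^{k+1}k!\,(\Lambda^{3/2}/N)^k(q_2/\Lambda)^{(r-1)/2}q' .
\]
Since $k_0\Lambda^{3/2}/N\le CN^{-3\eps/4}\log^2N$, these bounds decrease geometrically for $k<k_0$. As $\Lambda\le Cq_1$, the sum \eqref{eq:far} is at most $CN^{2\eps}(q_1q_2^{1/2}/N)^{r-1}q'$.
\end{proof}

\section{Asymptotic expansion for smooth test functions}\label{sec:smooth}

\subsection{The expansion}

For a function $g$ on $\R$, put $\|g\|_{(s)}=\|g\|_{C^s(I_5)}+\|g\|_\R$. In the Haar case the second term may be omitted. Recall $s(r,m)$ from \eqref{eq:threshold}.

\begin{theorem}[Smooth asymptotic expansion]\label{thm:main}
Consider any of the six classical ensembles. Let $r\ge1$ and $m\ge0$ be integers, and let $s>s(r,m)$. The functionals $W_k$ with $k<m$ extend to bounded $r$-linear functionals on $C^s(I_5)^r$, and for all $N$,
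\[
\Big|C_r\big(\Tr h_1(X_1^N),\dots,\Tr h_r(X_r^N)\big)-\sum_{k=r-2}^{m-1}\frac{W_k(h_1,\dots,h_r)}{N^k}\Big|\le\frac C{N^m}\prod_{j=1}^r\|h_j\|_{(s)} .
\]
The constant $C$ depends only on $m$, $s$ and $P_1,\dots,P_r$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:apriori}(1) it suffices to treat $\tilde\cC_N$. The case $m=0$, $r\ge2$ is Lemma \ref{lem:apriori}(2), so we exclude it. Put $s_0=s(r,m)$ and $\mu=\min(m,r-1)$, and note that $s_0=\max\{(3m-\mu)/2,m+1\}$.

\medskip\noindent\textbf{Step 1.}
Let $h_j$ be polynomials of degree at most $q_j$ with $\|h_j\|_{I_5}\le1$, and let $\mathsf q=q_1\cdots q_r$. By symmetry we may order the degrees as in Section \ref{sec:poly}. We have $\mathsf B_k\le\mathsf B_m\le\mathsf q^{s_0+\eps}$ for $0\le k\le m$. We claim that
\begin{equation}\label{eq:all}
\Big|\tilde\cC_N(h)-\sum_{k=r-2}^{m-1}\frac{W_k(h)}{N^k}\Big|\le CN^{-m}\mathsf q^{s_0+C_0\eps},
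\end{equation}
where $C_0$ depends only on $m$ and $r$. For bounded $N$ this follows from \eqref{eq:coeff}, and for $q_1\le N^{2/3}$ from \eqref{eq:low}. Let $q_1>N^{2/3}$. For $r-1\le k<m$ we have $\mathsf B_kN^{-k}\le\mathsf B_mN^{-m}$, so these terms may be discarded. There are two cases.

Suppose $\mathsf q>N^{1-\eps}$. For $r\ge2$, Lemma \ref{lem:apriori}(2) and Bernstein's inequality give $|\tilde\cC_N(h)|\le C\mathsf q$. For $r=1$ we have $|\tilde\cC_N(h)|\le N$. The term $k=r-2$, which is present only if $m\ge r-1$, is at most $CN^{2-r}\mathsf q^{r-1+\eps}$. Each of these is at most $CN^{-m}\mathsf q^{m+1+C_0\eps}$.

Suppose $\mathsf q\le N^{1-\eps}$. Then $q_1q_2^{1/2}\le N$. If $m\le r-2$, this gives $\mathsf B_{r-2}N^{2-r}\le\mathsf B_mN^{-m}$. So in all cases it suffices to bound $\cR_N(h)$. Since $m\ge1$ or $q'=1$, Proposition \ref{prop:high} gives
\[
|\cR_N(h)|\le CN^{4\eps}\,\frac{q_1^3}{N^2}\Big(\frac{q_1}N\Big)^\mu q'^{\,m+1}.
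\]
The inequality $q_1^3N^{-2}(q_1/N)^\mu\le N^{-m}q_1^{s_0}$ holds at $q_1=N^{2/3}$ because $s_0\ge(3m-\mu)/2$, and at $q_1=N$ because $s_0\ge m+1$. Both sides are powers of $q_1$, so it holds in between. This proves \eqref{eq:all}.

\medskip\noindent\textbf{Step 2.}
By Jackson's theorem, the differences of the de la Vall\'ee Poussin sums of the Chebyshev series on $I_5$ give a decomposition $h_j=\sum_{q\in\{1,2,4,\dots\}}h_{j,q}$ with $\deg h_{j,q}\le q$ and $\|h_{j,q}\|_{I_5}\le Cq^{-s}\|h_j\|_{C^s(I_5)}$. It is linear in $h_j$, and finite for polynomials. Choose $\eps$ so that $s_0+C_0\eps<s$. By \eqref{eq:coeff}, the sum of $W_k(h_{1,q_1},\dots,h_{r,q_r})$ converges absolutely for $k<m$, and it defines the extension. Summing \eqref{eq:all} proves the estimate.
\end{proof}

\begin{theorem}[Multi-trace statistics]\label{thm:moments}
Let $m\ge1$ and $s>\max\{3(m-1)/2,m\}$. For each of the six ensembles there are $r$-linear functionals $\nu_0,\dots,\nu_{m-1}$ such that
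\[
\Big|\E\big[\tr h_1(X_1^N)\cdots\tr h_r(X_r^N)\big]-\sum_{k=0}^{m-1}\frac{\nu_k(h_1,\dots,h_r)}{N^k}\Big|\le\frac C{N^m}\prod_{j=1}^r\|h_j\|_{(s)} .
\]
\end{theorem}

\begin{proof}
The expectation is the sum, over the partitions $\pi$ of $[r]$, of $\prod_{S\in\pi}N^{-|S|}\cC_N((h_j)_{j\in S})$. Apply Theorem \ref{thm:main} to each block, with order $\max(m-|S|,0)$. The largest threshold is $s(1,m-1)=\max\{3(m-1)/2,m\}$. Each factor becomes a polynomial in $1/N$ plus $O(N^{-m})$, and we multiply out.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
Let $X_1^N=\dots=X_r^N=G$ be a GOE, GUE or GSE matrix. If $m\ge r+1$ and $s<s(r,m)$, there are compactly supported $h_j\in C^s(\R)$ such that $\cC_N(h)$ is $o(N^{1-m})$ but not $O(N^{-m})$. In particular, no expansion in integer powers of $1/N$ has error $O(N^{-m})$.
\end{proposition}

\begin{proof}
For $j\ge2$ let $h_j$ be smooth, with $h_j(t)=t$ on $[-3,3]$. Tilting the law of $G$ by $e^{t\Tr G}$ translates $G$ by $(1+|\vartheta|)t/N$. Hence, up to a negligible error,
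\begin{equation}\label{eq:shift}
\cC_N(h)=\Big(\frac{1+|\vartheta|}N\Big)^{r-1}\E\Tr h_1^{(r-1)}(G).
\end{equation}
Put $p=m-r+1\ge2$ and $s'=s-r+1$. Increasing $s$, we may assume that $s'$ is not an integer and that $s(1,p-1)<s'<3p/2$. Let $h_1(t)=(t-2)_+^s$ for $t\le3$, continued smoothly, and let $g=h_1^{(r-1)}$.

By the Tracy--Widom theorems \cite{TW1,TW2}, $\P(\lambda_{\max}(G)\ge2+N^{-2/3})$ has a positive limit. Therefore $\E\Tr g(G)\ge cN^{-2s'/3}$, which is not $O(N^{-p})$.

Choose $s''\in(s(1,p-1),s')$. As $t\downarrow0$, the translates $g_t=g(\cdot-t)$ converge to $g$ in $C^{s''}$. For fixed $t>0$, $\E\Tr g_t(G)$ is negligible, so $W_k(g_t)=0$ for $k<p-1$. By continuity the same holds for $g$. Theorem \ref{thm:main} now gives
\[
\limsup_{N\to\infty}N^{p-1}|\E\Tr g(G)|\le C\|g-g_t\|_{(s'')},
\]
and the right-hand side tends to zero with $t$. Both claims follow from \eqref{eq:shift}.
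\end{proof}

The case $r=1$, with the remaining test functions equal to $1$, shows that Theorem \ref{thm:moments} fails for $m\ge3$ and $s<3(m-1)/2$, for any number of traces.

\section{Applications of the asymptotic expansions}\label{sec:app}

\subsection{Decay of higher-order cumulants}

The following result lowers the regularity $C^{4r-1}$, respectively $C^{4r}$, of \cite[Theorem 5.2]{CN} to within $3/2$ derivatives of what is necessary, for every $r$.

\begin{theorem}\label{thm:cumulants}
Let $r\ge2$ and $s>r-1$. For each of the six ensembles and all $h_j$ with $\|h_j\|_{(s)}<\infty$, the limit
\[
\lim_{N\to\infty}N^{r-2}C_r\big(\Tr h_1(X_1^N),\dots,\Tr h_r(X_r^N)\big)
\]
exists. For $0<s<r-\frac52$ the sequence can be unbounded.
\end{theorem}

\begin{proof}
Choose $s'\in(r-1,s)$. By the proof of Theorem \ref{thm:main} with $m=r-2$, the multilinear forms $N^{r-2}\tilde\cC_N$ are uniformly bounded on $C^{s'}(I_5)^r$. They converge on polynomials, and every $C^s$ function is a limit of polynomials in $C^{s'}(I_5)$. This proves the convergence.

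For the second claim, use the setting of \eqref{eq:shift}. If the sequence were bounded for every $h_1\in C^s$ supported in $[1,3]$, the uniform boundedness principle would give
\[
\Big|\int_{-2}^2h_1^{(r-1)}(t)\sqrt{4-t^2}\,dt\Big|\le C\|h_1\|_{C^s}
\]
for smooth such $h_1$. Take $h_1(t)=\chi(q(2-t))$, where $\chi\ge0$ is a nonzero bump function in $(1,2)$. As $q\to\infty$, the two sides have orders $q^{r-5/2}$ and $q^s$. Hence $s\ge r-\frac52$.
\end{proof}

\subsection{Matrix integrals}

For bounded $h_j$, consider the free energy as a power series in $\mathbf t=(t_1,\dots,t_r)$:
\[
\frac1{N^2}\log\E\exp\Big(N\sum_{j=1}^rt_j\Tr h_j(X_j^N)\Big)=\sum_{\mathbf k\ne0}a_{\mathbf k}^N\,\mathbf t^{\mathbf k}.
\]

\begin{theorem}[Potentials of finite regularity]
Let $n=k_1+\dots+k_r\ge2$, and assume $\|h_j\|_{(s)}<\infty$ for all $j$. If $s>n-1$, then $a_{\mathbf k}^N$ converges as $N\to\infty$. If $p\ge1$ and $s>n+\max\{(3p-5)/2,\,p-1\}$, then $a_{\mathbf k}^N$ is a polynomial in $1/N$ up to an error $O(N^{-p})$.
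\end{theorem}

\begin{proof}
The coefficient $a_{\mathbf k}^N$ is $N^{n-2}/\mathbf k!$ times the joint cumulant of $n$ traces, in which $\Tr h_j(X_j^N)$ occurs $k_j$ times. Apply Theorem \ref{thm:cumulants}, and Theorem \ref{thm:main} with $n$ traces and $m=n-2+p$.
\end{proof}

\end{document}
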